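# Short proofs of Kahane's theorems on meshes and Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahane showed that his mesh condition for Sidon sets cannot be improved, and that even a much stronger condition does not imply that a set is Sidon. We give short, self-contained proofs of all four of his theorems. Sharpness comes from an explicit sequence of integers in which each term is at least twice the previous one. The other three theorems come from one construction: the edge sums of graphs without short cycles.

## 1. Introduction

Let Γ be a discrete abelian group with compact dual G. A set Λ ⊂ Γ is *Sidon* if there is a constant C such that ∑|c_λ| ≤ C‖∑c_λ λ‖_∞ for all trigonometric polynomials with spectrum in Λ. A *signed sum* is a linear combination with coefficients in {−1,0,1}. A set is *quasi-independent* if no nontrivial signed sum of its elements vanishes. Such sets are Sidon.

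Let A(Λ) be the algebra of restrictions to Λ of Fourier transforms of functions in L¹(G), with the quotient norm. A function F on an open interval I ∋ 0 *operates* on A(Λ) if F∘φ ∈ A(Λ) for every I-valued φ ∈ A(Λ). We call Λ a *set of analyticity* if every such F is real-analytic near 0.

A *k-mesh* is a set

$$M=\{n_1\gamma_1+\dots+n_k\gamma_k:\ (n_1,\dots,n_k)\in J\},\qquad \gamma_j\in\Gamma,\quad J\subset\mathbb Z^k .$$

It has *height h* if J ⊂ [−h,h]^k. The mesh condition [K1] implies that a Sidon set has O(k log(1+kh)) points in any k-mesh of height h.

Below, "elements of arbitrarily large order" includes the case of an element of infinite order.

**Theorem A (the mesh condition is sharp).** *Suppose Γ has elements of arbitrarily large order. There is a quasi-independent set Λ ⊂ Γ such that, for every k ≥ 1, some k-mesh M of height 1 satisfies*

$$|\Lambda\cap M|\ge \tfrac12\,k\log_2k .$$

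**Theorem B (the mesh condition is not sufficient).** *Let w: [1,∞) → [1,∞) be nondecreasing and tend to infinity.*

*(a) Suppose Γ contains an infinite-dimensional vector space over 𝔽_p, with p prime. There is a non-Sidon set Λ ⊂ Γ such that |Λ∩M| ≤ k w(k) for every k ≥ 1 and every k-mesh M.*

*(b) Suppose Γ has elements of arbitrarily large order. There is a non-Sidon set Λ ⊂ Γ such that |Λ∩M| ≤ k w(kh) for all integers k,h ≥ 1 and every k-mesh M of height h.*

*(c) In both cases Λ can be taken to be a set of analyticity.*

### Previous results

Theorem 1 of Kahane [K2] is Theorem A with ¼ in place of ½. It followed a nonconstructive result of Pisier [P, Proposition 7.3]. Theorems 2, 3 and 4 of [K2] are, respectively, B(a) for Γ = ⊕ℤ/pℤ, B(b) for Γ = ℤ, and B(c) for Γ = ⊕ℤ/2ℤ.

The finite problem behind Theorem A is essentially the coin-weighing problem. Lindström [L] and Cantor and Mills [CM] constructed quasi-independent subsets of {0,1}^k of size (½+o(1))k log₂k. Bshouty [B] gave a Fourier-analytic construction, and Lev and Yuster [LY] gave a probabilistic proof with a smaller constant. The constant ½ is asymptotically optimal (see [CH, Proposition 2.1]). The shortest earlier proof I know is Kahane's, which builds matrices recursively and proves that their columns are quasi-independent by an inductive parity argument.

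For the results contained in Theorem B, the only earlier proofs I know are those of [K2]. They rest on a two-stage random selection in (ℤ/pℤ)^ν, inspired by Katznelson and Malliavin [KM]. Failure of the Sidon property is deduced from theorems of Malliavin–Malliavin and Pisier. The case of ℤ needs a further construction with varying primes and three interdependent sequences of parameters. Analyticity needs an additional large-deviation estimate.

### What is new

The main contribution is the proofs.

* For Theorem A we write down a lacunary sequence of integers inside a mesh. Quasi-independence is then automatic, so no matrix recursion, parity argument or decoding procedure is needed.
* For Theorem B we replace linear independence by the absence of cycles in a graph. The mesh bounds become a count of forests. A single inequality, (1) below, gives both the failure of the Sidon property and the lower bound needed for analyticity. The same graph serves for every group, and no theorem about Sidon sets is used.

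The proofs also give slightly more than [K2]. The constant in Theorem A is ½ for every k. In ℤ the set in Theorem A can be Hadamard lacunary. The analyticity statement holds for every p and for ℤ; indeed every infinite abelian group falls under (a) or (b).

Several ingredients are classical. Counting the binary digits of 0,…,2ⁿ−1 occurs in [L], and the blocks of Lemma 2 have the same size as Kahane's. The correspondence between bipartite graphs and sums of independent characters goes back to Varopoulos [V]; see also Neuwirth [N] for the role of cycles. Graphs of large degree and girth go back to Erdős and Sachs [ES]. The last step of B(c) is the standard argument of Helson, Kahane, Katznelson and Rudin [HKKR]. Kahane quotes this step as known, and we prove it in the appendix.

### Nearly independent elements

Both theorems use the following routine fact.

**Lemma 1.** *Suppose Γ has elements of arbitrarily large order, and let (B_i) be a sequence of positive integers. There are β_i ∈ Γ satisfying no nontrivial finite relation ∑m_iβ_i = 0 with integers |m_i| ≤ B_i.*

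*Proof.* Choose the β_i in turn. We need mβ_i ∉ S for 0 < |m| ≤ B_i, where S is the finite set of permitted combinations of the earlier elements. If Γ has an element of infinite order, take a large multiple of it. Otherwise take an element whose order exceeds B_i times the order of every element of S. ∎

## 2. Proof of Theorem A

**Lemma 2.** *For each n ≥ 0 there are 2ⁿ integers whose signed sums include a sequence D_n of 2ⁿ(1+n/2) positive integers, each at least twice the previous one.*

*Proof.* Put T = 2·3ⁿ and t_i = T^{2^i} for 0 ≤ i < n. Each of the numbers

$$1,\qquad t_i,\qquad 2t_i+1$$

is a signed sum of t_i and t_i+1. On expanding, every product ∏c_i with c_i ∈ {1, t_i, 2t_i+1} is therefore a signed sum of the 2ⁿ products ∏s_i with s_i ∈ {t_i, t_i+1}.

For 0 ≤ m < 2ⁿ, the binary expansion of m gives T^m = ∏_{i∈S} t_i for some S ⊂ {0,…,n−1}. Replace these factors t_i by 2t_i+1, one at a time. Each replacement multiplies the product by a number between 2 and 3. We obtain |S|+1 numbers in [T^m, T^{m+1}/2], each at least twice the previous one. Concatenating these lists for m = 0,…,2ⁿ−1 gives D_n. Its length is ∑_S(|S|+1) = 2ⁿ(1+n/2). ∎

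Each term of D_n exceeds the sum of the earlier terms, so D_n is quasi-independent. Apply Lemma 1 with B_n equal to the sum of the terms of D_n. The elements dβ_n (n ≥ 0, d ∈ D_n) then have no nontrivial vanishing signed sum. So they are distinct and form a quasi-independent set Λ.

The block D_nβ_n lies in a 2ⁿ-mesh of height 1. For 2ⁿ ≤ k < 2ⁿ⁺¹, this is also a k-mesh (add zero generators), and |D_n| > ¼k log₂k. This already proves Kahane's Theorem 1.

To get the constant ½, write k as a sum of distinct powers 2ⁿ and pool the generators of the corresponding blocks. This gives a k-mesh of height 1 containing at least N(k) = ∑|D_n| points of Λ. Write k = a+b with a = 2ⁿ > b ≥ 0. By convexity of x log₂x (taken to be 0 at 0) and induction from N(0) = 0,

$$\tfrac12k\log_2k\le \Big(\tfrac k2+\tfrac12a\log_2a\Big)+\tfrac12b\log_2b\le |D_n|+N(b)=N(k).\qquad\blacksquare$$

In ℤ, take the β_n positive and rapidly increasing. Then each element of Λ is at least twice the previous one.

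## 3. Proof of Theorem B

### 3.1. The graph

**Lemma 3.** *Let n,g ≥ 1 be integers and put q = 2ⁿ. There is a finite bipartite graph, with sides X, Y and edge set E ≠ ∅, which is a union of q forests and has no cycle of length at most g. Moreover, its vertices can be given labels ℓ(v) ∈ {0,1}ⁿ so that*

$$\Big|\sum_{xy\in E}(-1)^{\ell(x)\cdot\ell(y)}\,u_x\,u_y\Big|\le\frac{6|E|}{\sqrt q}\tag{1}$$

*for all complex numbers u_v of modulus at most 1.*

*Proof.* **The edges.** Put D = 2q² and N = 2qD^{g+1}. Let X consist of q classes of N vertices, one class for each label. Add the q²N = q|X| vertices of Y one at a time. Join each new vertex to one vertex of each class, choosing these neighbours to have current degree less than D and mutual distances greater than g.

This is always possible. In any class at most q²N/D = N/2 vertices have reached degree D. Fewer than qD^{g+1} = N/2 vertices lie within distance g of the neighbours already chosen.

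No cycle of length at most g is ever created. The edges meeting a given class form disjoint stars, so E is a union of q forests. Also |E| = q|Y|.

**The labels on Y.** Choose them independently and uniformly at random. For u ∈ ℂ^X put

$$Z_y(u)=\frac1q\Big|\sum_{x\sim y}(-1)^{\ell(x)\cdot\ell(y)}u_x\Big|,\qquad Z(u)=\sum_{y\in Y}Z_y(u).$$

Fix u ∈ {±1}^X. The Z_y(u) are independent and lie in [0,1]. The q neighbours of y have distinct labels, so orthogonality gives 𝔼Z_y(u)² = 1/q. Since 2^z ≤ 1+z on [0,1],

$$\mathbb E\,2^{Z_y(u)}\le 1+1/\sqrt q\le 2^{2/\sqrt q}.$$

Hence

$$\mathbb E\sum_{u\in\{\pm1\}^X}2^{Z(u)}\le 2^{|X|+2|Y|/\sqrt q}\le 2^{3|Y|/\sqrt q}.$$

So for some labelling, Z(u) ≤ 3|Y|/√q for all u ∈ {±1}^X. By convexity this holds on [−1,1]^X. Separating real and imaginary parts gives Z(u) ≤ 6|Y|/√q whenever all |u_x| ≤ 1. The left side of (1) is at most qZ(u). ∎

For each n ≥ 1 choose an integer g_n with w(g_n) ≥ 2ⁿ⁺¹. Let (V_n,E_n) be the labelled graph of Lemma 3 with g = g_n, and let (V,E) be the disjoint union of these graphs.

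**Lemma 4.** *If A ⊂ E contains no forest with k+1 edges, then |A| ≤ k·max(1, w(k)/2).*

*Proof.* Let r_n be the largest number of edges of a forest in A∩E_n, so that ∑r_n ≤ k. If A∩E_n is a forest, it has r_n edges. Otherwise it contains a cycle, and hence a path with g_n edges. Then k ≥ g_n, and since E_n is a union of 2ⁿ forests,

$$|A\cap E_n|\le 2^nr_n\le r_n\,w(k)/2 .$$

Sum over n. ∎

### 3.2. The set and the mesh bounds

We shall choose an element β_v ∈ Γ for each vertex v, and put

$$\Lambda=\{\beta_x+\beta_y:\ xy\in E\}.$$

In both cases our choice makes these sums distinct, so we identify Λ with E. We use one observation: in a nontrivial linear combination of the edges β_x+β_y of a forest, some β_v has a nonzero coefficient. To see this, take a leaf v of the subforest of edges with nonzero coefficients.

**Case (a).** Take the β_v linearly independent in the given 𝔽_p-space H. By the observation, the edges of any forest are linearly independent. If M is a k-mesh with generators γ_1,…,γ_k, then Λ∩M lies in H∩⟨γ_1,…,γ_k⟩. This space has dimension at most k, being a subgroup of an abelian group with k generators. So Λ∩M contains no forest with k+1 edges, and Lemma 4 gives |Λ∩M| ≤ k w(k).

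**Case (b).** Choose integers 1 ≤ T_1 < T_2 < ⋯ with

$$w(T_n)\ge 2(|E_1|+\dots+|E_n|).\tag{2}$$

Any k+1 vectors in {−h,…,h}^k satisfy a nontrivial linear relation with integer coefficients c_i. There are only finitely many such systems of vectors with kh ≤ T_n. So there is a bound B_n such that each of these systems has a relation with ∑|c_i| ≤ B_n. We may assume 2 ≤ B_1 ≤ B_2 ≤ ⋯. Choose the β_v by Lemma 1, using the bound B_n for every v ∈ V_n.

Let M be a k-mesh of height h, and let m be the least index with kh ≤ T_m. Any k+1 elements of M satisfy a nontrivial relation with ∑|c_i| ≤ B_m. If they formed a forest in ⋃_{n≥m}E_n, expanding this relation would give a forbidden relation among the β_v. So Lemma 4 applies to M∩⋃_{n≥m}E_n, and

$$|\Lambda\cap M|\le\sum_{n<m}|E_n|+k\max\big(1,\,w(k)/2\big).$$

If m = 1, this is at most k w(kh). If m > 1, then kh > T_{m−1}, so (2) gives w(kh) ≥ 2∑_{n<m}|E_n| ≥ 2. Each of the two terms is then at most k w(kh)/2. This proves the mesh bound.

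### 3.3. The set is not Sidon

The polynomial

$$P_n(t)=\sum_{xy\in E_n}(-1)^{\ell(x)\cdot\ell(y)}\beta_x(t)\beta_y(t)\qquad(t\in G)$$

has spectrum in Λ and has |E_n| coefficients of modulus 1. By (1),

$$\|P_n\|_\infty\le 6\cdot2^{-n/2}|E_n|.\tag{3}$$

So Λ is not Sidon. This proves (a) and (b).

### 3.4. Analyticity

Write ‖·‖ for the norm of A(Λ). Define three functions on Λ that vanish outside E_n and are given on E_n by

$$e_n(xy)=1,\qquad f_n(xy)=\ell(x)\cdot\ell(y)\in\{0,\dots,n\},\qquad \sigma_n(xy)=e^{i\pi f_n(xy)}=\pm1 .$$

We claim that

$$\|e_n\|\le4,\qquad \|f_n\|\le4n,\qquad \|\sigma_n\|\ge 2^{n/2}/6.\tag{4}$$

For a finite set U ⊂ V, consider the Riesz product ∏_{v∈U}(1+Re β_v) ≥ 0. The signed sums of the β_v are distinct (in case (a) with p = 2, use subset sums instead). So the product has integral 1. Its Fourier coefficient at an edge is ¼ if both ends lie in U (or 1, when p = 2), and is 0 otherwise.

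Hence the indicator of the set of edges with both ends in U has norm at most 4. The function e_n is one such indicator, and f_n is a sum of n of them, one for each coordinate of the labels. This gives the first two bounds.

If the Fourier transform of K ∈ L¹(G) equals σ_n on Λ, then

$$|E_n|=\int_G K\,\overline{P_n}\le\|K\|_1\|P_n\|_\infty .$$

With (3), this gives the third bound.

Thus the norm of the real function f_n grows at most linearly, while that of e^{iπf_n} grows exponentially. This is the classical criterion for analyticity, and the proposition below completes the proof of (c). ∎

## Appendix. The classical criterion

This is the argument of [HKKR], in the form we need.

**Proposition.** *The estimates (4) imply that Λ is a set of analyticity.*

*Proof.* Let F: I → ℂ operate on A(Λ). Then F(0) = 0, because A(Λ) ⊂ c_0(Λ). Recall that ‖φ‖_∞ ≤ ‖φ‖.

*Boundedness.* There are δ > 0, C and n_0 such that [−δ,δ] ⊂ I and

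$$\|F\circ\varphi\|\le C\quad\text{for all real }\varphi\text{ supported in one }E_n,\ n\ge n_0,\text{ with }\|\varphi\|\le\delta.\tag{5}$$

Otherwise there are I-valued functions φ_j, supported in distinct blocks E_{n_j}, with ‖φ_j‖ ≤ 2^{−j} and ‖F∘φ_j‖ ≥ j. Their sum φ is an I-valued element of A(Λ). But then F∘φ_j = e_{n_j}·(F∘φ) has norm at most 4‖F∘φ‖ for all j, a contradiction.

*Continuity.* Let n ≥ n_0. Take real s,t with |s|,|t| ≤ δ/8 and |s−t| ≤ δ/‖σ_n‖. The functions φ_± = ½(s+t)e_n ± ½(s−t)σ_n have norm at most δ, and

$$F\circ\varphi_+-F\circ\varphi_-=(F(s)-F(t))\,\sigma_n .$$

So |F(s)−F(t)| ≤ 2C/‖σ_n‖. Since ‖σ_n‖ → ∞, F is continuous on [−δ/8, δ/8].

*Analyticity.* Put η = δ/(4e^{4π}) and Φ(θ) = F(η sin θ), a continuous periodic function. By (4) and the exponential series, ‖η e_n sin(θ+πf_n/n)‖ ≤ δ for every real θ. So for n ≥ n_0, (5) gives ‖e_nΦ(θ+πf_n/n)‖ ≤ C. Now

$$\frac1{2\pi}\int_0^{2\pi}e_n\,\Phi(\theta+\pi f_n/n)\,e^{\mp in\theta}\,d\theta=\widehat\Phi(\pm n)\,\sigma_n ,$$

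and therefore

$$|\widehat\Phi(\pm n)|\le C/\|\sigma_n\|\le 6C\,2^{-n/2}\qquad(n\ge n_0).$$

Thus Φ is real-analytic, and so is F(s) = Φ(arcsin(s/η)) for |s| < η. ∎
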